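\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{mthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CC}{\overline{\C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RR}{\overline{\R}}

\begin{document}

\title{Thurston equivalence and the multiplicity of shared matings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37F10; Secondary 37F20}

\begin{abstract}
We ask how many different matings can be Thurston equivalent to a single rational map. In every degree $d\geq 3$, we show that the largest possible number, for a hyperbolic map with at most $n$ postcritical points, grows exponentially with $n$. Exponential growth already occurs when one of the two polynomials is a fixed unicritical polynomial of period three. In the previously known families, which are quadratic, the growth is logarithmic or linear. Our method does not apply in degree two.
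\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Mating was introduced by Douady and Hubbard \cite{Douady} to explain why pairs of polynomial Julia sets can be seen inside the Julia sets of rational maps. Postcritically finite polynomials have a complete combinatorial classification, so writing a rational map as a mating gives it a combinatorial name. Anyone who hopes to classify rational maps in this way needs to know how many names one map can have. A map with more than one is called a shared mating. We refer to \cite{Questions} for a survey of matings and of the open problems about them.

Shared matings were first studied by Wittner \cite{Wittner}. Sharland \cite{Sharland1} showed that two combinatorial invariants determine the Thurston class of a bicritical map with a fixed cluster, or of a quadratic map with a period two cluster cycle. He deduced that maps of the second kind are matings in two, three or four ways \cite{Sharland2}. Rees \cite{Rees2} proved that there is no uniform bound, even for matings with the aeroplane polynomial. Her examples are hyperbolic, and their period is exponential in the number of matings obtained. Jung \cite{Jung} found non-hyperbolic examples in which the preperiod and period are of the same order as the number of matings. In terms of the size of the postcritical set, these lower bounds are respectively logarithmic and linear, whereas counting all the available polynomials gives an exponential upper bound.

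In this paper we show that exponential growth is the truth in every degree $d\geq3$. The source of the sharing is the obstruction without a Levy cycle discovered by Shishikura and Tan Lei \cite{ST}. We construct rational maps which only just avoid having this obstruction, and show that an equator can then be twisted exponentially many times and still be an equator.

\subsection{Definitions}

A \emph{Thurston map} is an orientation preserving branched covering $G$ of the sphere, of degree at least two, whose postcritical set $P_G$ is finite. Two such maps $F$ and $G$ are \emph{(Thurston) equivalent} if $\Phi\circ F=G\circ\widehat\Phi$ for orientation preserving homeomorphisms $\Phi,\widehat\Phi$ which carry $P_F$ to $P_G$ and are isotopic rel $P_F$.

A \emph{multicurve} $\Gamma$ is a finite collection of disjoint, pairwise non-homotopic simple closed curves in the complement of $P_G$, each having at least two points of $P_G$ on either side. Its Thurston matrix has $(\gamma,\eta)$ entry $\sum 1/\deg(G|_{\gamma'})$, where $\gamma'$ runs over the components of $G^{-1}(\eta)$ homotopic to $\gamma$. We call $\Gamma$ an \emph{obstruction} if this matrix has spectral radius at least one. Every obstruction contains one whose matrix is irreducible. We use Thurston's theorem in the following form.

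\begin{thm}[\cite{DH}, {\cite[Appendix B]{McMullen}}]\label{t:thurston}
A Thurston map with at least five postcritical points is equivalent to a rational map if and only if it has no obstruction. Every equivalence between two such rational maps is isotopic, rel the postcritical set, to a M\"obius conjugacy.
\end{thm}

Let $P$ and $Q$ be monic postcritically finite polynomials of degree $d$. Add a circle at infinity to each dynamical plane, and glue the angle $t$ in the first circle to the angle $-t$ in the second. The resulting Thurston map is the \emph{formal mating} $P\uplus Q$. If it is equivalent to a hyperbolic rational map $F$, then $F$ is conjugate to the map obtained by gluing the two filled Julia sets along their boundaries \cite{Rees1,Shishikura}.

\begin{defn}
Let $F$ be a hyperbolic postcritically finite rational map. The \emph{multiplicity} of $F$ is the number of pairs $(P,Q)$ of monic centred postcritically finite polynomials with $P\uplus Q$ equivalent to $F$. We write $M_d(n)$ for the largest multiplicity of such a map of degree $d$ with $|P_F|\leq n$.
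\end{defn}

Matings are recognised by means of invariant curves.

\begin{defn}
An \emph{equator} of a Thurston map $G$ is a Jordan curve $\partial B$, disjoint from $P_G$ and bounding a closed disk $B$, such that $G^{-1}(B)$ is a disk isotopic to $B$ rel $P_G$.
\end{defn}

After changing $G$ by an isotopy, both sides of an equator are invariant. Collapsing either side to a point then gives a topological polynomial. The next result goes back to Thurston and Wittner \cite{Wittner}. For proofs see \cite[Section 4]{Meyer} and \cite[Section 3.1]{Jung}, where the last sentence is part of the construction.

\begin{thm}\label{t:equator}
Suppose a postcritically finite rational map $F$ has an equator $E$. Then the two topological polynomials defined by $E$ are equivalent to monic centred polynomials $P$ and $Q$ such that $F$ is equivalent to $P\uplus Q$. The equivalence can be chosen to carry $E$ to the circle at infinity.
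\end{thm}

We can now state our two main results.

\begin{mthm}\label{Sharing}
For every $d\geq3$ there is a polynomial $P(z)=z^d+c_d$, whose critical point has period three, with the following property. For every $N\geq2$ there is a hyperbolic rational map $F$ with $3N+7$ postcritical points, and there are $2^{2N-1}$ distinct monic centred polynomials $Q$, such that $P\uplus Q$ is equivalent to $F$. The critical points of each $Q$ are periodic and lie on two cycles, of periods $3$ and $3N+1$.
\end{mthm}

At most $d-1$ monic centred polynomials lie in one affine conjugacy class, so counting up to conjugacy changes only the constant.

\begin{mthm}\label{Growth}
For every $d\geq3$ there is a constant $C_d$ such that
\[
2^{2n/3-7}\leq M_d(n)\leq C_d^{\,n}\qquad\text{for all } n\geq13.
\]
\end{mthm}

The maps $F$ are constructed in Section~\ref{s:maps}. In Section~\ref{s:equators} we find their equators and prove both theorems. We then explain why the argument leaves the quadratic case open.

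\section{Construction of the rational maps}\label{s:maps}

The construction has three steps.
\begin{itemize}
\item We find a real cubic rational map $f$ with critical cycles of periods $3$ and $3N+1$.
\item We replace each point of the first cycle by an arc, which plays the part of the star of a cluster, and raise the degree to $d$. This gives a Thurston map $G$.
\item We show that $G$ has no obstruction.
\end{itemize}
All postcritical points will be real. Homotopy classes of arcs and curves can therefore be read off from the way they cross the real axis.

\subsection{A real cubic family}

For $\alpha\geq100$, let
\[
f(z)=1+\frac{\alpha(z-1)-1}{z^3}.
\]
This map has the cycle $0\mapsto\infty\mapsto1\mapsto0$, with local degree three at $0$ and two at $\infty$. The remaining critical point and its image are
\[
c=\frac{3(\alpha+1)}{2\alpha},\qquad v=f(c)=1+\frac{4\alpha^3}{27(\alpha+1)^2}.
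\]
On $(-\infty,0)$ the map increases from $1$ to $+\infty$, on $(0,c]$ it increases from $-\infty$ to $v$, and on $[c,\infty)$ it decreases from $v$ to $1$. Denote the inverses of the last two branches by
\[
L\colon(-\infty,v]\to(0,c],\qquad R\colon(1,v]\to[c,\infty),
\]
and write $z_k=f^{\circ k}(c)$.

\begin{lem}\label{l:parameter}
For every $N\geq2$ there is an $\alpha$ for which $z_{3N+1}=c$ and
\begin{gather*}
1<z_2<z_5<\dots<z_{3N-1}<c,\\
c<z_3<z_6<\dots<z_{3N}<z_{3N-2}<\dots<z_4<z_1=v.
\end{gather*}
\end{lem}

\begin{proof}
For all $\alpha\geq100$ we have $\alpha/7<v<\alpha/5$ and $\alpha/(2v^2)<z_2-1<\alpha/v^2$. Hence $12/\alpha<z_2-1<49/\alpha$. It follows that $z_2<3/2$ and $z_3>1+11/(3/2)^3$, so
\begin{equation}\label{e:start}
1<z_2<c<z_3.
\end{equation}
In particular $R(c)<R(z_2)=v$. Thus $H=R\circ L\circ R$ is defined on $[c,v]$, where it is increasing and takes values greater than $c$. By \eqref{e:start} we have $L(c)<z_2$, which gives
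\begin{equation}\label{e:Hv}
H(v)=R(L(c))>v.
\end{equation}
Put $u_0=c$, and put $u_{j+1}=H(u_j)$ for as long as $u_j\leq v$. We will solve the equation $u_N=v$.

First consider large $\alpha$. We have $\alpha/(3z^2)\leq f(z)-1\leq\alpha/z^2$ for $z\geq c$, and $f(z)-1\leq\alpha(z-1)$ for $z\geq1$. Therefore
\[
R(u)\geq\sqrt{\frac{\alpha}{3u}}\qquad\text{and}\qquad H(u)\leq\frac{\alpha}{\sqrt{R(u)-1}}.
\]
By induction, for each fixed $j$ the point $u_j$ is defined for large $\alpha$ and is $O(\alpha^{1-4^{-j}})$. So $u_j<v$ when $\alpha$ is large.

At $\alpha=100$ we compute
\[
c=1.515,\quad z_1=15.52\ldots,\quad z_2=1.38\ldots,\quad z_3=15.13\ldots,\quad z_4=1.40\ldots.
\]
Here $z_4<c$, so $v=R\circ L\circ R(z_4)<u_1$. Hence there is a largest parameter $\alpha_1$ with $u_1=v$. Suppose that $u_j=v$ at $\alpha_j$ and that $u_j<v$ for $\alpha>\alpha_j$. Then $u_{j+1}$ is continuous on $[\alpha_j,\infty)$, and it exceeds $v$ at $\alpha_j$ by \eqref{e:Hv}. So there is a largest parameter $\alpha_{j+1}>\alpha_j$ with $u_{j+1}=v$, and beyond it $u_{j+1}<v$.

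Take $\alpha=\alpha_N$. Then $c=u_0<u_1<\dots<u_N=v$, and for $1\leq j\leq N$ we have
\[
z_{3j+1}=u_{N-j},\qquad z_{3j}=R(u_{N-j}),\qquad z_{3j-1}=L(z_{3j}).
\]
The stated order follows, since $z_{3N}=R(c)<R(z_{3N-1})=z_{3N-2}$.
\end{proof}

From now on we fix $N$ and this $\alpha$. Let $Z$ be the orbit of $c$ and let $K=[z_2,v]$. Then $Z\subset K$ and $f(K)=K$. Moreover $f$ maps $[z_2,c]$ onto $[z_3,v]$, which lies to the right of $c$.

\subsection{Adding a second cycle of period three}

Let $V$ be a small round disk centred at $1$, whose closure meets $P_f$ only at $1$. Let $U$ be the component of $f^{-1}(V)$ containing $\infty$, so that $f\colon U\to V$ has degree two. Choose $y_0<0$ so close to $0$ that $y_1=f(y_0)$ lies in $U$ and $y_2=L(y_0)$ lies in $V$. We have
\[
y_0<0<y_2<1<z_2<c<v<y_1.
\]
Choose homeomorphisms $\phi$ of $\overline U$ and $\psi$ of $\overline V$ which fix the boundaries pointwise, commute with complex conjugation, and satisfy
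\[
\phi(y_1)=\infty,\qquad\psi(1)=y_2,\qquad\psi(f(\phi(\infty)))=1.
\]
This is possible because $f(\phi(\infty))>1$. Let $g$ equal $\psi\circ f\circ\phi$ on $U$ and $f$ elsewhere. Its critical points are $0$, $c$ and $y_1$. It retains both critical cycles of $f$, and has the new cycle $y_0\mapsto y_1\mapsto y_2\mapsto y_0$. It maps each of the arcs
\[
\lambda_0=[y_0,0],\qquad\lambda_1=[y_1,\infty],\qquad\lambda_2=[y_2,1]
\]
homeomorphically onto the next, with indices taken modulo three. Write $\Lambda$ for their union.

We need to know how $g$ lifts paths. From here on, $R$ denotes the inverse of the decreasing homeomorphism $g\colon[c,y_1]\to[y_2,v]$. It agrees with the previous $R$ on $K$. Put
\[
J_1=(0,y_2),\qquad J_2=(-\infty,y_0),
\]
so that $L(J_2)=J_1$. A point $x\in(1,v)$ has three real pre-images, namely $L(x)$, $R(x)$ and a point of $J_2$.

More generally, each point of $(y_2,v)$ has three real pre-images, while each real point outside $[y_2,v]$ has one. The only pre-image of $\infty$ is $0$. Hence $g^{-1}(\RR)$ consists of $\RR$, two arcs in the upper half-plane, and their mirror images. The first arc $\sigma_1$ joins $c$ to $0$ and maps onto $[v,\infty]$. The second arc $\sigma_2$ joins $y_1$ to $0$ and maps onto $[-\infty,y_2]$. They cut the upper half-plane into three regions: $\Omega_0$, which borders $(0,c)$; $\Omega_1$, which borders $(c,y_1)$; and $\Omega_2$, which borders the rest of $\RR$. A star will denote the mirror image. The regions $\Omega_0,\Omega_1^*,\Omega_2$ map homeomorphically onto the upper half-plane, and $\Omega_0^*,\Omega_1,\Omega_2^*$ onto the lower one. This gives the following rules.

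\begin{enumerate}
\item[(a)] The domain $\Omega_0\cup(0,c)\cup\Omega_0^*$ maps homeomorphically onto $\C\setminus[v,\infty)$. The inverse preserves each half-plane and equals $L$ on the real axis.
\item[(b)] In the other four regions, a crossing of the real axis at $x\in(1,v)$ lifts to a passage between $\Omega_2$ and $\Omega_2^*$ at a point of $J_2$, or between $\Omega_1^*$ and $\Omega_1$ at $R(x)$.
\item[(c)] In the same four regions, a crossing at a point of $(-\infty,y_2)$ lifts to a passage between $\Omega_2$ and $\Omega_1$, or between $\Omega_1^*$ and $\Omega_2^*$. These lifts do not cross the real axis.
\end{enumerate}

If $d=3$, let $G=g$. If $d>3$, we blow up the arc $\lambda_0$, following Pilgrim and Tan Lei \cite{PT}. Fix $V'=\{|z|>r\}\cup\{\infty\}$ with $v<r<y_1$. Let $\Delta\subset g^{-1}(V')$ be a thin closed disk in the closed lower half-plane which meets the real axis exactly in $\lambda_0$. Let $\pi$ collapse $\Delta$ onto $\lambda_0$, mapping the lower side of $\Delta$ homeomorphically onto $\lambda_0$ and $\CC\setminus\Delta$ homeomorphically onto $\CC\setminus\lambda_0$. We take $\pi$ to be the identity on the closed upper half-plane and outside $g^{-1}(V')$. Put $G=g\circ\pi$ off the interior of $\Delta$. Cut $\Delta$ into $d-3$ lunes by arcs from $y_0$ to $0$, and let $G$ map each arc homeomorphically onto $\lambda_1$ and each open lune homeomorphically onto $\CC\setminus\lambda_1$.

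In all cases $G$ is a Thurston map of degree $d$. Its local degrees at $0,y_0,y_1,c$ are $d,d-2,2,2$ respectively, and it has no other critical points. It permutes the $3N+7$ points of
\[
P_G=\{0,\infty,1\}\cup\{y_0,y_1,y_2\}\cup Z,
\]
and it maps $\Lambda$ homeomorphically onto itself. The paths to which we apply (a)--(c) will avoid $\lambda_1$, except that they may end at $\infty$. Applying $\pi^{-1}$ to their lifts under $g$ gives lifts under $G$ with the same real crossings. We may therefore use the three rules for $G$ as well.

\subsection{Absence of obstructions}

For $x\in K\setminus Z$, let $h(x)$ be a circle with real diameter $[\xi,x]$, where $\xi\in J_1$ if $x<c$ and $\xi\in J_2$ if $x>c$. It is disjoint from $\Lambda$, and its homotopy class depends only on the component of $K\setminus Z$ containing $x$. We write $i(\cdot,\cdot)$ for geometric intersection number in $\CC\setminus P_G$.

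\begin{lem}\label{l:levy}
Let $\Gamma$ be a multicurve. Suppose some union $\Gamma'$ of components of $G^{-1}(\Gamma)$ is isotopic to $\Gamma$ and is mapped homeomorphically onto $\Gamma$. Then $i(h(x),\Gamma)=0$ for $x\in(c,z_3)$.
\end{lem}

\begin{proof}
Let $x\in K\setminus Z$ and let $x'\in K$ satisfy $f(x')=x$. We claim that the component of $G^{-1}(h(x))$ through $x'$ is homotopic to $h(x')$. If $x'<c$ then $x>c$, and the claim follows from rule (a). If $x'>c$, rules (b) and (c) show that this component runs once through $\Omega_1,\Omega_2,\Omega_2^*,\Omega_1^*$. It meets the real axis only at $x'$ and at a point of $J_2$, as required. In particular, different points $x'$ lie on different components.

Put $\iota(x)=i(h(x),\Gamma)$. If a curve meets $\Gamma$ in $k$ points, its full pre-image meets $\Gamma'$ in $k$ points. Applying this to a curve isotopic to $h(x)$ in minimal position, and then iterating, we get
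\begin{equation}\label{e:iota}
\sum_{x'\in K,\ f^{\circ k}(x')=x}\iota(x')\leq\iota(x)\qquad(k\geq1).
\end{equation}

Let $I=(c,z_3)$, a component of $K\setminus Z$. The interval $f^{\circ3N}(\overline I)$ contains $z_{3N}$ and $z_{3N+3}=z_2$, and hence $c$. Its image contains $c$ and $v$, so $f^{\circ(3N+2)}(\overline I)=K$. Take $x\in I$ close to $c$. Since $N\geq2$, we have $R(x)>z_3$, so $L(R(x))$ and $R(R(x))$ are two distinct points of $K$. Thus $x$ has at least two pre-images in $I$ under $f^{\circ(3N+4)}$. As $\iota$ is constant on $I$, \eqref{e:iota} gives $2\iota(x)\leq\iota(x)$.
\end{proof}

The count of intersections with periodic arcs in the next proof is taken from \cite{PT}; see also \cite{ST}.

\begin{prop}\label{p:rational}
The map $G$ is equivalent to a rational map $F$.
\end{prop}

\begin{proof}
Suppose $\Gamma$ is an irreducible obstruction. Fix $x\in(c,z_3)$ and put $h=h(x)$. Isotope $\Gamma$ into minimal position with $h$ and with the three arcs of $\Lambda$. There are three cases.

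\smallskip
\noindent\emph{Case 1: some curve of $\Gamma$ is homotopic to the boundary $\delta_j$ of a thin neighbourhood of $\lambda_j$.} The only points of $P_G$ in $G^{-1}(\lambda_{j+1})$ are the ends of $\lambda_j$, and the open lunes contain no points of $P_G$. So $G^{-1}(\delta_{j+1})$ has just one component which is not null-homotopic, and this component is homotopic to $\delta_j$. Its degree is $3,2,1$ for $j=0,1,2$ respectively. By irreducibility $\Gamma$ consists of the three curves $\delta_j$. Its spectral radius is then $6^{-1/3}<1$, a contradiction.

\smallskip
\noindent\emph{Case 2: $\Gamma$ is disjoint from $\Lambda$, and Case 1 does not hold.} Each $\lambda_j$ lies in a single component of the complement of $\Gamma$. Hence, on forgetting the points $y_j$, the curves of $\Gamma$ remain non-peripheral and pairwise non-homotopic. So $\Gamma$ is a multicurve for $f$. We may isotope it off $\overline V\cup\overline{V'}$. Then $G^{-1}(\Gamma)$ consists of $f^{-1}(\Gamma)$ and some null-homotopic curves inside $\Delta$. Since $P_f\subset P_G$, every entry of the Thurston matrix for $f$ is at least the corresponding entry for $G$. Thus $\Gamma$ is an obstruction for the rational map $f$, contrary to Theorem~\ref{t:thurston}.

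\smallskip
\noindent\emph{Case 3: $\Gamma$ meets $\Lambda$.} For each $\gamma\in\Gamma$, choose a component $\gamma'$ of $G^{-1}(\Gamma)$ homotopic to $\gamma$, and let $\Gamma'$ be the union of these components. Since $G$ is a homeomorphism of $\Lambda$,
\[
|\Gamma\cap\Lambda|\leq|\Gamma'\cap\Lambda|\leq|G^{-1}(\Gamma)\cap\Lambda|=|\Gamma\cap\Lambda|.
\]
So $\Gamma'$ is in minimal position with $\Lambda$, and no other component of $G^{-1}(\Gamma)$ meets $\Lambda$. If $\gamma$ meets $\Lambda$, it follows that row $\gamma$ of the Thurston matrix has a single non-zero entry. This entry is in the column of $G(\gamma')$, a curve which again meets $\Lambda$. By irreducibility, $\gamma\mapsto G(\gamma')$ is a cyclic permutation of all of $\Gamma$. As the spectral radius is at least one, every $\gamma'$ maps with degree one. Lemma~\ref{l:levy} now shows that $\Gamma$ is disjoint from $h$.

If $\Gamma'$ meets $\lambda_j$, then $\Gamma$ meets $\lambda_{j+1}$, and hence so does $\Gamma'$. We may therefore choose $\gamma'$ meeting $\lambda_2$. Its image meets $\lambda_0$, and so lies in the bounded disk $D$ enclosed by $h$. By rule (a), the component of $G^{-1}(D)$ containing $\lambda_2$ is a disk whose real points form an interval $(\xi,L(x))$, with $\xi\in J_1$ and $L(x)<z_2$. This disk contains $\gamma'$, and its only postcritical points are $y_2$ and $1$. Hence $\gamma'$ is homotopic to $\delta_2$. But $\delta_2$ misses $\Lambda$, whereas $\gamma'$ meets $\Lambda$ and is in minimal position. This is a contradiction.

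\smallskip
So $G$ has no obstruction, and Theorem~\ref{t:thurston} applies.
\end{proof}

Every critical point of $F$ is periodic, so $F$ is hyperbolic.

\section{Thurston equivalence of the matings}\label{s:equators}

Our equators will bound thin neighbourhoods of arcs which spiral out from $1$, through $0$, to $\infty$. Each such arc will be a copy of the Hubbard tree of $P$. We first compute how spirals lift, then find the invariant ones, and finally show that they give different matings.

For points of $\RR$, write $p\frown q$ for an arc from $p$ to $q$ through the upper half-plane, and $p\smile q$ for one through the lower half-plane. Let $m\geq1$ and let
\[
X=\{x_1<\dots<x_{2m}\}\subset(1,y_1)\setminus Z,\qquad x_m<c<x_{m+1}.
\]
Choose $\xi_1>\dots>\xi_{2m}$, with the first $m$ in $J_1$ and the last $m$ in $J_2$. Let $W(X)$ be the concatenation of the two arcs
\begin{align*}
a&=1\frown x_1\smile\xi_1\frown x_2\smile\xi_2\frown\dots\frown x_m\smile\xi_m\frown0,\\
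b&=0\frown x_{m+1}\smile\xi_{m+1}\frown\dots\frown x_{2m}\smile\xi_{2m}\frown\infty.
\end{align*}
Drawn with semicircles and a final vertical ray, $W(X)$ is a simple arc. It meets $P_G$ exactly in $1$, $0$ and $\infty$.

The homotopy classes of $a$ and $b$ depend only on the intervals of $\RR\setminus P_G$ which they cross, and on the order and direction of the crossings. Homotopic systems of simple arcs with disjoint interiors are ambiently isotopic \cite[Chapters 1 and 2]{FM}. So the isotopy class of $W(X)$ rel $P_G$ is determined by the numbers
\[
n_X(z)=|X\cap(1,z)|,\qquad z\in Z.
\]

\begin{lem}\label{l:lift}
Suppose $X\subset(1,v)$. Let $a'$ be the lift of $b$ starting at $1$, and let $b'$ be the lift of the whole of $W(X)$ starting at $\infty$. Then $a'\cup b'$ is an arc isotopic to $W(X')$, where
\[
X'=L(\{x_{m+1},\dots,x_{2m}\})\cup R(\{x_2,x_4,\dots,x_{2m}\}).
\]
The arcs $a'$ and $b'$ reach $0$ through $\Omega_0$ and $\Omega_2$ respectively.
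\end{lem}

\begin{proof}
By rule (a),
\[
a'=1\frown L(x_{m+1})\smile L(\xi_{m+1})\frown\dots\frown L(x_{2m})\smile L(\xi_{2m})\frown0.
\]
The points $L(\xi_j)$ appearing here lie in $J_1$, and the last piece lies in $\Omega_0$.

The lift $b'$ starts in $\Omega_2$. Consider two successive turns
\[
{}\frown x_{2j-1}\smile\xi_{2j-1}\frown x_{2j}\smile\xi_{2j}
\]
of $W(X)$. By rules (b) and (c), their lift from $\Omega_2$ passes through $\Omega_2,\Omega_2^*,\Omega_1^*,\Omega_1$ in that order, and then re-enters $\Omega_2$. It crosses the real axis twice, first at a point $\eta_j\in J_2$ and then at $R(x_{2j})$. At $0$, which is not a critical value, $W(X)$ touches the real axis without crossing it. There the lift touches $\sigma_2$ or $\sigma_2^*$ and stays in the same region. After $m$ pairs of turns, the final ray lifts to an arc in $\Omega_2$ ending at $0$. Read backwards, $b'$ is therefore
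\[
0\frown R(x_{2m})\smile\eta_m\frown\dots\frown R(x_2)\smile\eta_1\frown\infty.
\]
The arcs $a'$ and $b'$ lie in different lifts of $W(X)$, so they meet only at $0$. Since $L$ increases and $R$ decreases, their crossings are those of $W(X')$.
\end{proof}

The new spiral has as many turns as the old one, whatever the value of $m$. It remains to position the turns correctly among the points of $Z$.

\begin{lem}\label{l:invariant}
For each integer $m$ with $1\leq m\leq2^{2N-1}$, there is a set $X\subset(1,v)$ of $2m$ points, as above, such that $W(X')$ is isotopic to $W(X)$.
\end{lem}

\begin{proof}
Recall that $f(z)>c$ for every $z\in Z$ with $z<c$. By the formula for $X'$, the equality $n_{X'}=n_X$ holds precisely when $n=n_X$ satisfies
\begin{equation}\label{e:count}
n(z)=
\begin{cases}
n(f(z))-m,&z<c,\\
2m-\lfloor n(f(z))/2\rfloor,&z\geq c.
\end{cases}
\end{equation}
Set $n(c)=m$, and use \eqref{e:count} to define $n$ successively at $z_{3N},z_{3N-1},\dots,z_1$. By induction, $n$ takes values in $[0,m]$ to the left of $c$ and in $[m,2m]$ to the right of $c$.

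Write $n(z_{3j})=m+k_j$ for $1\leq j\leq N$. Then $k_N=\lceil m/2\rceil$, and \eqref{e:count} gives
\[
n(z_{3j-1})=k_j,\qquad n(z_{3j-2})=2m-\lfloor k_j/2\rfloor.
\]
For $j\geq2$, one more step gives
\[
k_{j-1}=\bigl\lceil\lfloor k_j/2\rfloor/2\bigr\rceil\leq\lceil k_j/4\rceil.
\]
Our assumption on $m$ says that $k_N\leq4^{N-1}$. Hence $k_1\leq1$ and $n(v)=2m$. This is exactly what is needed for \eqref{e:count} to hold at the remaining point $z=c$.

We claim that $n$ is non-decreasing on $Z$. Let $z<z'$. If $z\leq c\leq z'$, then $n(z)\leq m\leq n(z')$. Otherwise both points are on the same side of $c$. The right hand side of \eqref{e:count} is monotone in $n(f(z))$, in the same sense as $f$ on that side. So the claim for $z,z'$ follows from the claim for their images. This reduction stops, at the latest, when one of the two points reaches $c$.

Since $n$ is non-negative and non-decreasing, with $n(c)=m$ and $n(v)=2m$, we can choose $X\subset(1,v)\setminus Z$ with $n_X=n$.
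\end{proof}

Write $W_m$ for the arc given by Lemma~\ref{l:invariant}. Let $B_m$ be a thin closed disk neighbourhood of $W_m$ which meets $P_G$ only in $1$, $0$ and $\infty$.

\begin{lem}\label{l:equator}
The curve $\partial B_m$ is an equator of $G$. The topological polynomial on $B_m$ has a single critical point in $B_m$, which has period three. Its Thurston class depends only on $d$.
\end{lem}

\begin{proof}
The only critical value in $B_m$ is $\infty$, and its only pre-image is $0$. Hence $G^{-1}(B_m)$ is a disk, and it covers $B_m$ cyclically with degree $d$. As $G$ permutes $P_G$, this disk meets $P_G$ only in $1$, $0$ and $\infty$. It contains $a'\cup b'$ in its interior, so it is isotopic rel $P_G$ to a thin neighbourhood of that arc. By Lemmas~\ref{l:lift} and~\ref{l:invariant}, there is a homeomorphism $\theta$, isotopic to the identity rel $P_G$, with
\[
\theta(a)=a',\qquad\theta(b)=b',\qquad\theta(B_m)=G^{-1}(B_m).
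\]
So $\partial B_m$ is an equator. The topological polynomial is $T=G\circ\theta\colon B_m\to B_m$, with the boundary collapsed to a point.

The set $T^{-1}(W_m)$ is a star with $d$ arms at $0$. One arm contains $a$ and another is equal to $b$. The second follows the first immediately in the anticlockwise order. Indeed, $a'$ and $b'$ reach $0$ through $\Omega_0$ and $\Omega_2$, and the only region between these is $\Omega_1$. That region maps to the lower half-plane, while $W_m$ reaches $\infty$ through the upper one.

Now let $\widetilde T$, $\widetilde B$ and $\widetilde W$ come from another choice of $m$ and $N$. Take an orientation preserving homeomorphism $\Phi\colon B_m\to\widetilde B$ which carries $W_m$ to $\widetilde W$ and fixes $1$, $0$ and $\infty$. Since both coverings are cyclic, there is a lift $\widehat\Phi$, with $\Phi\circ T=\widetilde T\circ\widehat\Phi$, which carries the arm containing $a$ to the arm containing $\tilde a$. It must then carry the next arm $b$ to $\tilde b$. So $\widehat\Phi$ also fixes the three points and carries $W_m$ to $\widetilde W$. After collapsing the boundary, the complement of $W_m$ is a disk with one marked point. The Alexander trick now shows that $\Phi$ and $\widehat\Phi$ are isotopic rel the marked points.
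\end{proof}

\begin{lem}\label{l:distinct}
If $B_m$ and $B_{m'}$ are isotopic rel $P_G$, then $m=m'$.
\end{lem}

\begin{proof}
Any two paths from $1$ to $\infty$ in a disk are homotopic. So the hypothesis implies that $W_m$ and $W_{m'}$ are homotopic, rel endpoints, in $\CC\setminus\{y_1,y_2\}$. Consider the real M\"obius map $(z-y_2)/(z-y_1)$. It is negative at $1$ and at the points $x_j$, and positive at $0$, at $\infty$ and at the points $\xi_j$. Its argument changes by $\pi$, always in the same direction, on each of the $2m$ passages of $W_m$ from $x_j$ to $\xi_j$ and on each of the $2m-1$ passages from $\xi_j$ to $x_{j+1}$. The first and last pieces of $W_m$ contribute nothing. The total change is a homotopy invariant, and its absolute value is $(4m-1)\pi$.
\end{proof}

We can now prove the main theorems.

\begin{proof}[Proof of Theorem~\ref{Sharing}]
Let $F$ be the rational map of Proposition~\ref{p:rational}, and use the equivalence with $G$ to regard the curves $\partial B_m$ as equators of $F$. By Theorem~\ref{t:equator}, for each $m$ with $1\leq m\leq2^{2N-1}$ there is an equivalence from $F$ to a formal mating $P_m\uplus Q_m$ which carries $B_m$ to the hemisphere of $P_m$.

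By Lemma~\ref{l:equator} and the rigidity of postcritically finite polynomials \cite{DH}, every $P_m$ is affinely conjugate to one polynomial $P(z)=z^d+c_d$ of period three, which does not depend on $m$ or $N$. The conjugacy is a rotation by a $(d-1)$st root of unity. Rotating the plane of $Q_m$ by the opposite angle gives a conjugate formal mating, so we may assume $P_m=P$. The critical cycles of $Q_m$ correspond to $\{y_0,y_1,y_2\}$ and $Z$, so they have the stated periods.

Suppose $Q_m=Q_{m'}$. Composing one equivalence with the inverse of the other gives a self-equivalence of $F$ which carries $B_m$ to $B_{m'}$. It fixes the unique critical point of local degree $d$, and hence all three points of its orbit. By Theorem~\ref{t:thurston} it is isotopic rel $P_F$ to a M\"obius map, which must be the identity. Lemma~\ref{l:distinct} gives $m=m'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Growth}]
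For the lower bound, apply Theorem~\ref{Sharing} with $N=\lfloor(n-7)/3\rfloor$, which is at least $(n-9)/3$.

For the upper bound, note that if $P\uplus Q$ is equivalent to $F$ and $|P_F|\leq n$, then each of $P$ and $Q$ has at most $n$ postcritical points in $\C$. We count the polynomials with this property. A monic centred polynomial $P$ is determined by $P(0)$ and its critical points $\omega_1,\dots,\omega_{d-1}$, whose sum is zero. In these coordinates on $\C^{d-1}$, the point $P^{\circ k}(\omega_j)$ is a polynomial of degree at most $d^k$. Each critical point satisfies a relation
\[
P^{\circ k_j}(\omega_j)=P^{\circ l_j}(\omega_j),\qquad1\leq k_j<l_j\leq n+1.
\]
There are at most $(n+1)^{2(d-1)}$ such systems of relations. The solutions of each form an affine variety inside the connectedness locus, which is compact, so they are finite in number. By B\'ezout's theorem there are at most $d^{(n+1)(d-1)}$ of them. Squaring the resulting count bounds the number of pairs $(P,Q)$ by $C_d^{\,n}$.
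\end{proof}

\subsection{Differences in the quadratic case}

We finish with an informal account of where a third critical point was needed. In the period two argument of \cite{Sharland1}, twisting takes place in a single annulus which covers itself with degree $d$. Lifting divides the amount of twist by $d$, so a large twist cannot reproduce itself.

Our spirals twist in two annuli, whose core curves are $h(x)$ for $x<c$ and for $x>c$. Lemma~\ref{l:lift} reflects the fact that lifting acts on the two twists by the matrix
\[
\begin{pmatrix}0&1\\ 1/2&1/2\end{pmatrix},
\]
which fixes the vector $(m,m)$. This is the matrix of the obstruction in the cubic mating of Shishikura and Tan Lei \cite{ST}; see also \cite{Cheritat}. Our maps escape the obstruction because the critical value $v$ has been moved slightly into one of the annuli. Its distance from the end of that annulus is a fraction of about $4^{-N}$ of the total height. So about $4^N$ turns fit in before one of them falls on the wrong side of $v$.

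An obstructed bicritical map always has a Levy cycle \cite{TanLei}, so there is no bicritical counterpart of the example of Shishikura and Tan Lei from which to start. The upper bound in Theorem~\ref{Growth} holds for $d=2$ with the same proof, but we do not know whether $M_2(n)$ grows faster than every power of $n$.

\end{document}
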